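\documentclass[reqno, 11pt]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\nfix}{\mathsf{F}}
\newcommand{\entropy}{\mathsf{h}}
\newcommand{\ugr}{\mathsf{g}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Natural boundaries on zero-dimensional groups]{Natural boundaries for the zeta functions of algebraic actions on zero-dimensional groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miles and Ward established Lind's natural boundary conjecture for two classes of mixing actions by automorphisms of compact abelian zero-dimensional groups: entropy rank one $\mathbb{Z}^d$-actions with $d\ge2$, and Noetherian $\mathbb{Z}^2$-actions. We give short proofs of both results. In the first case, a determinant bounds the number of periodic points. In the second, we show that rescaling the zeta function by the entropy gives exactly the zeta function of another action, to which the P\'olya--Carlson theorem applies directly. We also sharpen their result on subgroups of prime index.
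\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha$ be an action of $\mathbb{Z}^d$ on a set, and let $\mathcal{L}_d$ be the collection of subgroups $\Lambda\subset\mathbb{Z}^d$ whose index $[\Lambda]$ is finite. Suppose that each $\Lambda\in\mathcal{L}_d$ fixes only a finite number $\nfix_\alpha(\Lambda)$ of points. Extending a definition of Artin and Mazur~\cite{AM}, Lind~\cite{Lind} collected these numbers into the \emph{dynamical zeta function}
\[
\zeta_\alpha(z)=\exp\left(\sum_{\Lambda\in\mathcal{L}_d}\frac{\nfix_\alpha(\Lambda)}{[\Lambda]}z^{[\Lambda]}\right).
\]
Its convergence is governed by the growth rate
\[
\ugr(\alpha)=\limsup_{[\Lambda]\to\infty}\frac{1}{[\Lambda]}\log\nfix_\alpha(\Lambda).
\]

Our concern is with actions by automorphisms of a compact metrizable abelian group $X$. Here Lind's conjecture predicts that, for $d\ge2$, the function $\zeta_\alpha$ continues meromorphically as far as the circle $|z|=e^{-\entropy(\alpha)}$ and no further, where $\entropy(\alpha)$ is the topological entropy. Miles~\cite{Miles15} confirmed this for mixing actions on connected groups of finite dimension. Miles and Ward~\cite{MW} then treated two classes of actions on zero-dimensional groups, and the aim of this paper is to simplify the proofs of their two theorems.

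The first class consists of the mixing actions of \emph{entropy rank one}, meaning that each automorphism $\alpha^{\mathbf{n}}$ has finite entropy.

\begin{theorem}[{\cite[Th.~1.2]{MW}}]\label{rank_one_theorem}
Suppose that $d\ge2$, that $X$ is a zero-dimensional compact abelian group, and that $\alpha$ is a mixing $\mathbb{Z}^d$-action of entropy rank one by automorphisms of $X$. Then the unit circle is both the circle of convergence of $\zeta_\alpha$ and a natural boundary.
\end{theorem}

As in~\cite{MW}, the point is to bound the number of fixed points of $\alpha^{\mathbf{n}}$ exponentially in $\|\mathbf{n}\|$, and then to choose a short vector $\mathbf{n}\in\Lambda$. Miles and Ward obtain the bound by reducing to a Noetherian module and applying a counting formula over the places of function fields. We obtain it from the degree of a determinant.

The same bound gives the following, with very little extra work. It strengthens~\cite[Th.~1.3]{MW}, which assumes that the action is Noetherian, concludes that finitely many values occur, and gives a set of positive density when $d=2$.

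\begin{theorem}\label{prime_theorem}
Under the hypotheses of Theorem~\ref{rank_one_theorem}, there is a set $Q$ of density one in the primes such that $\nfix_\alpha(\Lambda)=\nfix_\alpha(\mathbb{Z}^d)$ whenever $[\Lambda]\in Q$.
\end{theorem}

The second class allows positive entropy. An action is \emph{Noetherian} if the dual group of $X$ is finitely generated as a module over the group ring of $\mathbb{Z}^d$.

\begin{theorem}[{\cite[Th.~1.4]{MW}}]\label{z2_theorem}
Suppose that $X$ is a zero-dimensional compact abelian group and that $\alpha$ is a mixing Noetherian $\mathbb{Z}^2$-action by automorphisms of $X$. Then $|z|=e^{-\entropy(\alpha)}$ is both the circle of convergence of $\zeta_\alpha$ and a natural boundary.
\end{theorem}

The proof in~\cite{MW} estimates $\nfix_\alpha(\Lambda)e^{-\entropy(\alpha)[\Lambda]}$ by controlling error terms along a prime filtration. It then has to show that an associated generating function is irrational. This uses the theorem on prime indices, and hence results on large prime factors of shifted primes, together with the structure of linear recurrences and lower bounds for divisor sums in progressions. Our main observation is that $\nfix_\alpha(\Lambda)e^{-\entropy(\alpha)[\Lambda]}$ is itself the periodic point count of an explicit action $\beta$ on a countable set. Thus
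\[
\zeta_\alpha(z)=\zeta_\beta(e^{\entropy(\alpha)}z),
\]
and all of those steps can be omitted. In particular, the proof of Theorem~\ref{z2_theorem} does not depend on Theorems~\ref{rank_one_theorem} and~\ref{prime_theorem}.

Beyond duality and textbook algebra, Theorems~\ref{rank_one_theorem} and~\ref{z2_theorem} need only the addition formula for entropy and the P\'olya--Carlson theorem. Several of the ideas we use are known, and are proved here in the form required. The criterion for a natural boundary in Proposition~\ref{criterion} is due to Lind~\cite{Lind} and Miles~\cite{Miles15, Miles17}. Lemma~\ref{euler_lemma} is a version of the classical relation between Koszul homology and multiplicity~\cite[Ch.~IV]{Serre}, and multiplicative Euler characteristics have been studied in connection with entropy by Deninger~\cite{Deninger}. The construction of $\beta$ is an instance of dimension shifting in group cohomology, and Lemma~\ref{box_lemma} uses Shearer's inequality~\cite{CGFS} for subgroups of a product. The remaining theorem of~\cite{MW} concerns a separate problem about single automorphisms, and is not considered here.

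Section~\ref{periodic_section} contains the estimate for entropy rank one actions and the proof of Theorem~\ref{prime_theorem}. Theorem~\ref{rank_one_theorem} is proved in Section~\ref{zero_section}, and Theorem~\ref{z2_theorem} in Section~\ref{positive_section}.

\section{Periodic points}\label{periodic_section}

We use the standard correspondence between actions and modules~\cite{Schmidt}. The dual group $M=\widehat{X}$ is a module over $R_d=\mathbb{Z}[u_1^{\pm1},\dots,u_d^{\pm1}]$, with the monomial $u^{\mathbf{n}}$ acting as the dual of $\alpha^{\mathbf{n}}$. Write $\alpha_N$ for the action dual to a countable $R_d$-module $N$. Since $X$ is zero-dimensional, $M$ is a torsion group. The points fixed by a subgroup $\Lambda\subset\mathbb{Z}^d$ form the annihilator of $\mathfrak{b}_\Lambda M$, where $\mathfrak{b}_\Lambda$ is the ideal generated by the elements $u^{\mathbf{n}}-1$ as $\mathbf{n}$ runs over any generating set of $\Lambda$. Hence
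\begin{equation}\label{duality}
\nfix_\alpha(\Lambda)=|M/\mathfrak{b}_\Lambda M|.
\end{equation}
If $\alpha$ is mixing and $\mathbf{n}\neq\mathbf{0}$, then no non-trivial character is invariant under $\alpha^{\mathbf{n}}$. That is,
\begin{equation}\label{mixing}
u^{\mathbf{n}}-1\mbox{ is injective on }M\mbox{ for all }\mathbf{n}\neq\mathbf{0}.
\end{equation}
Finally, the addition formula~\cite[Th.~B.1]{LSW} states that, for every $d\ge1$ and all countable $R_d$-modules $L\subset N$,
\begin{equation}\label{addition}
\entropy(\alpha_N)=\entropy(\alpha_L)+\entropy(\alpha_{N/L}).
\end{equation}

Write $\|\mathbf{n}\|=|n_1|+\cdots+|n_d|$.

\begin{lemma}\label{determinant_lemma}
Under the hypotheses of Theorem~\ref{rank_one_theorem}, the module $M$ is annihilated by a positive integer, and there is a constant $C\ge1$ with
\[
|M/(u^{\mathbf{n}}-1)M|\le C^{\|\mathbf{n}\|}\quad\mbox{for all }\mathbf{n}\neq\mathbf{0}.
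\]
\end{lemma}

\begin{proof}
Put $t=u_1$. For a submodule $N\subset M$, let $\entropy_1(N)$ be the entropy of the automorphism dual to multiplication by $t$ on $N$. This is finite by~\eqref{addition}.

Consider first a submodule $N\neq0$ with $pN=0$ for a prime $p$. Each non-zero element of $\mathbb{F}_p[t]$ divides some $t^i(t^j-1)$ with $j\ge1$, so $N$ is torsion-free over $\mathbb{F}_p[t]$ by~\eqref{mixing}. Any $r$ independent elements span a copy of $\mathbb{F}_p[t^{\pm1}]^r$, which is dual to the full shift on $p^r$ symbols, so $r\log p\le\entropy_1(N)$. Hence $\entropy_1(N)\ge\log2$, and $N$ embeds in the vector space $V=N\otimes_{\mathbb{F}_p[t]}\mathbb{F}_p(t)$, whose dimension $r$ is finite.

Fix a basis of $V$, so that each $u_i^{\pm1}$ acts as a matrix over $\mathbb{F}_p(t)$. Choose a common denominator $s\in\mathbb{F}_p[t]$, and an integer $D$ that bounds the degrees of $s$ and of the entries of all the matrices $su_i^{\pm1}$. For $\mathbf{n}\neq\mathbf{0}$, the matrix
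\[
P=s^{\|\mathbf{n}\|}(u^{\mathbf{n}}-1)
\]
has polynomial entries of degree at most $D\|\mathbf{n}\|$, and it is injective by~\eqref{mixing}. So $\delta=\det P$ is a non-zero polynomial of degree at most $rD\|\mathbf{n}\|$. By the Cayley--Hamilton theorem, $\delta$ acts as $P$ times a polynomial in $P$ with coefficients in $\mathbb{F}_p[t]$. Therefore
\[
\delta N\subset PN\subset(u^{\mathbf{n}}-1)N.
\]
Every finite subset of $N$ lies in a free $\mathbb{F}_p[t]$-submodule of rank at most $r$, and the image of such a submodule in $N/\delta N$ has at most $p^{r\deg\delta}$ elements. Thus
\begin{equation}\label{layer_bound}
|N/(u^{\mathbf{n}}-1)N|\le|N/\delta N|\le p^{r^2D\|\mathbf{n}\|}.
\end{equation}

For the general case, put $M_0=M$. As long as $M_i\neq0$, choose a prime $p_i$ for which $N_i=\{x\in M_i:p_ix=0\}$ is non-zero, and put $M_{i+1}=p_iM_i\cong M_i/N_i$. By~\eqref{addition}, each step lowers $\entropy_1$ by at least $\log 2$, so we reach $M_k=0$ for some $k$. Then $p_0\cdots p_{k-1}$ annihilates $M$. With $f=u^{\mathbf{n}}-1$, the exact sequences
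\[
N_i/fN_i\rightarrow M_i/fM_i\rightarrow M_{i+1}/fM_{i+1}\rightarrow0
\]
give $|M/fM|\le\prod_{i<k}|N_i/fN_i|$, and~\eqref{layer_bound} applies to each factor.
\end{proof}

\begin{corollary}\label{lattice_bound}
Under the hypotheses of Theorem~\ref{rank_one_theorem},
\[
\nfix_\alpha(\Lambda)\le C^{d[\Lambda]^{1/d}}\quad\mbox{for all }\Lambda\in\mathcal{L}_d.
\]
\end{corollary}

\begin{proof}
The cube $[0,[\Lambda]^{1/d}]^d$ contains more than $[\Lambda]$ integer points, so two of them differ by a non-zero $\mathbf{n}\in\Lambda$. Then $\|\mathbf{n}\|\le d[\Lambda]^{1/d}$, and $\nfix_\alpha(\Lambda)\le|M/(u^{\mathbf{n}}-1)M|$ by~\eqref{duality}.
\end{proof}

We can now deal with subgroups of prime index, although the result will not be needed later. As in~\cite{MW}, the estimate above is played off against the multiplicative order $\ord_q(p)$ of $p$ modulo $q$. We use a theorem of Erd\H{o}s and Murty~\cite{EM} (see also~\cite[Sec.~1]{KP}): if $p>1$ is a fixed integer and $\varepsilon(x)$ decreases to zero, then $\ord_q(p)\ge q^{1/2+\varepsilon(q)}$ for a set of primes $q$ of density one.

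\begin{proof}[Proof of Theorem~\ref{prime_theorem}]
Let $m\ge1$ annihilate $M$. Then $X$ is the direct sum of its invariant $p$-primary parts $X_p$, for $p\mid m$. Taking $\varepsilon(x)=(\log x)^{-1/2}$ and discarding finitely many primes, we find a set $Q$ of primes $q\nmid m$, of density one, such that
\[
\ord_q(p)>d\sqrt{q}\,\log_2C\quad\mbox{for all }q\in Q\mbox{ and all primes }p\mid m.
\]
Let $[\Lambda]=q\in Q$. Suppose that $\Lambda$ fixes $p^a$ points of $X_p$ and that $\mathbb{Z}^d$ fixes $p^b$ of them. The other $p^a-p^b$ points fall into orbits of size $q$, so $\ord_q(p)$ divides $a-b$. However, $0\le a-b\le d\sqrt{q}\,\log_2C$ by Corollary~\ref{lattice_bound}. Hence $a=b$ for every $p\mid m$.
\end{proof}

\section{The zeta function for $\mathbb{Z}^d$-actions with zero entropy}\label{zero_section}

The P\'olya--Carlson theorem~\cite{Carlson} asserts that if a power series in $\mathbb{Z}[[z]]$ has radius of convergence $1$ and does not represent a rational function, then the unit circle is a natural boundary. The following consequence is known (see~\cite{Lind}, \cite{Miles15} and~\cite[Sec.~2]{Miles17}). It is important for us that it holds for actions on arbitrary sets.

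\begin{proposition}\label{criterion}
Let $d\ge2$, and let $\beta$ be a $\mathbb{Z}^d$-action on a set such that $1\le\nfix_\beta(\Lambda)<\infty$ for all $\Lambda\in\mathcal{L}_d$ and $\ugr(\beta)=0$. Then $\zeta_\beta$ has radius of convergence $1$, and the unit circle is a natural boundary.
\end{proposition}

\begin{proof}
Let $s_d(n)$ be the number of subgroups of index $n$ in $\mathbb{Z}^d$. Such a subgroup $\Lambda$ is specified by $\Lambda'=\Lambda\cap\mathbb{Z}^{d-1}$, whose index $m$ in $\mathbb{Z}^{d-1}$ divides $n$, together with the class $\mathbf{b}\in\mathbb{Z}^{d-1}/\Lambda'$ for which $(\mathbf{b},n/m)\in\Lambda$. So $s_d(n)=\sum_{m\mid n}m\,s_{d-1}(m)$. It follows that $n\le s_d(n)\le n^{2d}$, and that
\[
\pi_d(z)=\exp\left(\sum_{n\ge1}\frac{s_d(n)}{n}z^n\right)=\prod_{m\ge1}(1-z^m)^{-s_{d-1}(m)}
\]
has integer coefficients.

A finite orbit $\gamma$ has a stabilizer $\Gamma\cong\mathbb{Z}^d$ of index $|\gamma|$. It contributes $|\gamma|$ to $\nfix_\beta(\Lambda)$ if $\Lambda\subset\Gamma$, and nothing otherwise, so it contributes $\log\pi_d(z^{|\gamma|})$ to $\log\zeta_\beta(z)$. There are finitely many orbits of each size, and we obtain Lind's product formula
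\[
\zeta_\beta(z)=\prod_\gamma\pi_d(z^{|\gamma|})\in\mathbb{Z}[[z]].
\]
Since $\ugr(\beta)=0$ and $s_d(n)\le n^{2d}$, the function $\zeta_\beta$ is holomorphic for $|z|<1$. Since $\nfix_\beta(\Lambda)\ge1$ and $s_d(n)\ge n$,
\[
\zeta_\beta(x)\ge\exp\left(\frac{x}{1-x}\right)\quad\mbox{for }0<x<1.
\]
So the radius of convergence is exactly $1$, and $\zeta_\beta$ grows too quickly as $x\to1$ to be rational. The P\'olya--Carlson theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rank_one_theorem}]
The identity of $X$ is a fixed point. As $d\ge2$, Corollary~\ref{lattice_bound} gives $\ugr(\alpha)=0$, so Proposition~\ref{criterion} applies to $\alpha$.
\end{proof}

\section{The zeta function for $\mathbb{Z}^2$-actions with positive entropy}\label{positive_section}

Let $\alpha$ be as in Theorem~\ref{z2_theorem}, with dual module $M$ and entropy $\entropy=\entropy(\alpha)$. The case $\entropy=0$ is allowed. Let $S\subset R_2$ be the multiplicative set generated by the elements $u^{\mathbf{n}}-1$ with $\mathbf{n}\neq\mathbf{0}$. By~\eqref{mixing}, $M$ embeds in the module of fractions $S^{-1}M$. Put
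\[
Y=S^{-1}M/M,
\]
and let $\beta$ be the $\mathbb{Z}^2$-action on the \emph{set} $Y$ given by $\beta^{\mathbf{n}}(y)=u^{\mathbf{n}}y$. No dual is taken here.

\begin{theorem}\label{count_theorem}
For every $\Lambda\in\mathcal{L}_2$, the number $\nfix_\beta(\Lambda)$ is finite and
\begin{equation}\label{exact_count}
\nfix_\alpha(\Lambda)=e^{\entropy[\Lambda]}\,\nfix_\beta(\Lambda).
\end{equation}
Moreover, $\ugr(\beta)=0$.
\end{theorem}

We need two lemmas, one for each assertion. Fix a basis $\mathbf{a},\mathbf{b}$ of $\Lambda$, and write $f=u^{\mathbf{a}}-1$ and $g=u^{\mathbf{b}}-1$. For a Noetherian $R_2$-module $N$ that is torsion as a group, consider the Koszul complex
\[
0\longrightarrow N\xrightarrow{\;x\mapsto(gx,-fx)\;}N\oplus N\xrightarrow{\;(x,y)\mapsto fx+gy\;}N\longrightarrow0,
\]
with homology modules $H_2$, $H_1$, $H_0$ from left to right. These are finitely generated, and are annihilated by $f$, by $g$ and by some integer $m\ge1$. They are therefore finite, as the ring $R_2/(m,f,g)=(\mathbb{Z}/m\mathbb{Z})[\mathbb{Z}^2/\Lambda]$ is finite. Define
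\[
\chi(N)=\frac{|H_0|\,|H_2|}{|H_1|},
\]
and note that this is unchanged if $f$ and $g$ are interchanged. If $f$ is injective on $N$, then $H_2=0$, and $(x,y)\mapsto y+fN$ identifies $H_1$ with the kernel of $g$ on $N/fN$. In that case,
\begin{equation}\label{index}
\chi(N)=\frac{|N/\mathfrak{b}_\Lambda N|}{|\{y\in N/fN:gy=0\}|}.
\end{equation}

\begin{lemma}\label{euler_lemma}
For every Noetherian $R_2$-module $N$ that is torsion as a group, $\chi(N)=e^{\entropy(\alpha_N)[\Lambda]}$.
\end{lemma}

\begin{proof}
Both sides are multiplicative in short exact sequences, by the long exact homology sequence and by~\eqref{addition}. Taking a prime filtration, we may assume that $N=R_2/\mathfrak{p}$ for a prime ideal $\mathfrak{p}$ containing a rational prime $p$.

If $\mathfrak{p}=(p)$, then $\alpha_N$ is the full shift on $\mathbb{F}_p^{\mathbb{Z}^2}$, which has entropy $\log p$. Here $f$ is injective on $N$. Also $g$ is injective on $N/fN=\mathbb{F}_p[\mathbb{Z}^2/\mathbb{Z}\mathbf{a}]$, because $\mathbf{b}$ has infinite order modulo $\mathbf{a}$. So~\eqref{index} gives $\chi(N)=|\mathbb{F}_p[\mathbb{Z}^2/\Lambda]|=p^{[\Lambda]}$.

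If $\mathfrak{p}\neq(p)$, then $\alpha_N$ is a subshift of $\mathbb{F}_p^{\mathbb{Z}^2}$ obeying a non-trivial linear relation. In a $k\times k$ square, this relation determines all but $O(k)$ of the entries from lexicographically earlier ones, so the entropy is zero. We must show that $\chi(N)=1$. If $f$ and $g$ both vanish in $N$, then $H_0=H_2=N$ and $H_1=N\oplus N$, so this is clear. Otherwise, we may assume that $f\neq0$ in $N$. As $N$ is a finitely generated domain over $\mathbb{F}_p$ of Krull dimension at most one, $f$ is injective on $N$ and $N/fN$ is finite. The kernel and cokernel of $g$ on this finite group have the same order, so~\eqref{index} gives $\chi(N)=1$.
\end{proof}

The second lemma is the familiar bound for periodic points in terms of entropy (compare~\cite[Sec.~7]{LSW}).

\begin{lemma}\label{box_lemma}
For each $\varepsilon>0$ there is a finite set $E\subset\mathbb{Z}^2\setminus\{\mathbf{0}\}$ such that $\nfix_\alpha(\Lambda)\le e^{(\entropy+\varepsilon)[\Lambda]}$ for all $\Lambda\in\mathcal{L}_2$ disjoint from $E$.
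\end{lemma}

\begin{proof}
The module $M$ is generated by a finite subgroup, so $X$ is a closed shift-invariant subgroup of $A^{\mathbb{Z}^2}$, where $A$ is the dual of that subgroup. Choose a square $B\subset\mathbb{Z}^2$ so large that $X$ has at most $e^{(\entropy+\varepsilon)|B|}$ patterns on $B$, and put $E=(B-B)\setminus\{\mathbf{0}\}$.

Regard the points fixed by $\Lambda$ as a subgroup $G\subset A^T$, where $T=\mathbb{Z}^2/\Lambda$, and fix a linear order on $T$. For $v\in T$, let $c_v$ be the number of values taken at $v$ by elements of $G$ that vanish at all earlier sites. Then $|G|=\prod_{v\in T}c_v$. The same formula applies to the projection of $G$ to any subset $W\subset T$, with factors that are at least as large, because fewer sites are required to vanish. So that projection has at least $\prod_{v\in W}c_v$ elements.

If $\Lambda\cap E=\varnothing$, then $B$ maps injectively to $T$, and the $[\Lambda]$ translates $w+B$, for $w\in T$, cover each site exactly $|B|$ times. Hence
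\[
|G|^{|B|}=\prod_{w\in T}\prod_{v\in w+B}c_v\le e^{(\entropy+\varepsilon)|B|[\Lambda]}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count_theorem}]
For $\mathbf{n}\neq\mathbf{0}$, the points of $Y$ fixed by $\beta^{\mathbf{n}}$ form the submodule $Y_{\mathbf{n}}=(u^{\mathbf{n}}-1)^{-1}M/M$. Multiplication by $u^{\mathbf{n}}-1$ gives an isomorphism of $R_2$-modules
\begin{equation}\label{shift}
Y_{\mathbf{n}}\cong M/(u^{\mathbf{n}}-1)M.
\end{equation}
Taking $\mathbf{n}=\mathbf{a}$, we see that the points of $Y$ fixed by $\Lambda$ correspond to the kernel of $g$ on $M/fM$, which is finite. Now~\eqref{duality} and~\eqref{index} give $\chi(M)=\nfix_\alpha(\Lambda)/\nfix_\beta(\Lambda)$, and~\eqref{exact_count} follows from Lemma~\ref{euler_lemma}.

By~\eqref{shift}, $Y_{\mathbf{n}}$ is Noetherian, so its submodule of points with finite orbit is finitely generated. A single subgroup in $\mathcal{L}_2$ fixes all the generators, and hence the whole submodule, which is therefore finite. If $C_{\mathbf{n}}$ is its cardinality, then $\nfix_\beta(\Lambda)\le C_{\mathbf{n}}$ whenever $\mathbf{n}\in\Lambda$.

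Given $\varepsilon>0$, take $E$ as in Lemma~\ref{box_lemma}. If $\Lambda$ meets $E$, then $\nfix_\beta(\Lambda)\le\max_{\mathbf{n}\in E}C_{\mathbf{n}}$. If it does not, then $\nfix_\beta(\Lambda)\le e^{\varepsilon[\Lambda]}$ by~\eqref{exact_count}. So $\ugr(\beta)\le\varepsilon$ for every $\varepsilon>0$. Since $0\in Y$ is a fixed point, $\ugr(\beta)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{z2_theorem}]
By Theorem~\ref{count_theorem}, $\zeta_\alpha(z)=\zeta_\beta(e^{\entropy}z)$ and $\beta$ satisfies the hypotheses of Proposition~\ref{criterion}.
\end{proof}

The following example shows that $\beta$ can contribute even when $\alpha$ has no non-trivial algebraic factor of zero entropy.

\begin{example}[A full shift modulo constants]
Let $X$ be the quotient of $\mathbb{F}_p^{\mathbb{Z}^2}$ by the constant configurations, with the shift action. The dual module $M$ is the ideal $(u_1-1,u_2-1)$ in $R=R_2/(p)$, and every non-zero submodule has entropy $\log p$. Here $Y=S^{-1}R/M$. Its submodule $R/M$ consists of $p$ fixed points, and the quotient $S^{-1}R/R$ has no non-zero periodic points, by~\eqref{exact_count} for the full shift. Thus $\nfix_\alpha(\Lambda)=p^{[\Lambda]+1}$ for all $\Lambda\in\mathcal{L}_2$, and
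\[
\zeta_\alpha(z)=\pi_2(pz)^p=\prod_{m\ge1}(1-p^mz^m)^{-p}.
\]
\end{example}

\end{document}
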